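\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dc}{d_{\mathcal C}}
\newcommand{\pc}{\pi_{\mathcal C}}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\title{A dimension-free convolution inequality\\ for normal approximation over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

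\begin{document}
\maketitle

\begin{abstract}
We prove that the distance over convex sets between a sum of three independent random vectors in $\R^d$ and a Gaussian vector is at most an absolute constant times the sum of the Wasserstein distances of the three terms from their Gaussian counterparts. The terms are arbitrary, and the constant is $20$ when the three Gaussian covariances are at least $I_d$. Wasserstein bounds for sums of independent vectors therefore hold over convex sets with no loss in rate or dimension. As a consequence, we show that the third moment in the dimension-free Berry--Esseen theorem can be replaced by a distance from one summand to the normal law. A second convolution inequality determines, for every distribution and up to a factor two in the sample size, when the central limit theorem holds over convex sets.
\end{abstract}

\section{Introduction}

Normal approximation is much better understood for Lipschitz test functions than for convex sets. For a general random vector, turning a Wasserstein bound into a bound over convex sets costs a power of the error and a power of the dimension. We ask how much of this loss remains when the vector is a sum of independent terms. The answer is that none remains, as soon as there are three terms.

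Let $\mathcal C_d$ be the class of convex Borel subsets of $\R^d$. For random vectors $U,V$, define
$$
\dc(U,V):=\sup_{C\in\mathcal C_d}\bigl|\Pp(U\in C)-\Pp(V\in C)\bigr|,
\qquad
\T(U,V):=\inf\E\min\{|U-V|,1\},
$$
where the infimum is over couplings. Thus $\T$ is at most the Wasserstein distance $\W_p(U,V):=\inf(\E|U-V|^p)^{1/p}$ for every $p\ge1$.

\begin{theorem}[Convolution inequality]
\label{thm.main}
Let $U_1,U_2,U_3$ be independent random vectors in $\R^d$, and let $Z_1,Z_2,Z_3$ be independent Gaussian vectors with $\operatorname{Cov}(Z_j)\succeq I_d$. Then
$$
\dc(U_1+U_2+U_3,\ Z_1+Z_2+Z_3)\le20\sum_{j=1}^3\T(U_j,Z_j).
$$
\end{theorem}

No moment or structural assumption is made on the $U_j$. Each may be a sum of dependent terms or a nonlinear statistic. If $X_1,X_2,\ldots$ are i.i.d., $S_n:=n^{-1/2}\sum_{i\le n}X_i$ and $Z\sim N(0,I_d)$, the theorem gives
$$
\dc(S_{3n},Z)\le60\,\T(S_n,Z).
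$$

We use this to obtain a Berry--Esseen bound that is small when the summands are themselves close to normal. Let $\zeta_3(U,V)$ be the supremum of $|\E u(U)-\E u(V)|$ over all $u\in C^3(\R^d)$ with $\|D^3u\|_{\HS}\le1$ everywhere. This is Zolotarev's metric when $d=1$, and it is at most Zolotarev's metric in general.

\begin{theorem}[Berry--Esseen bound for summands close to normal]
\label{thm.close}
Let $X_1,X_2,\ldots$ be i.i.d.\ with $\E X_1=0$, $\operatorname{Cov}(X_1)=I_d$ and $\E|X_1|^3<\infty$. Put
$$
w:=\W_3(X_1,Z),\qquad \zeta:=\max\{\W_1(X_1,Z),\ \zeta_3(X_1,Z)\}.
$$
There is a universal constant $c$ such that, for all $n\ge3$,
$$
\dc(S_n,Z)\le\frac{c}{\sqrt n}\,
\min\bigl\{w+w^3,\ \zeta\log(e+\min\{\zeta,d\})\bigr\}.
$$
\end{theorem}

Since $w+w^3\le c\,\E|X_1|^3$, this contains the i.i.d.\ Berry--Esseen theorem with an absolute constant. Unlike $\E|X_1|^3\ge d^{3/2}$, the new coefficients need not grow with $d$. For example, $w$ is bounded for the uniform law on the sphere of radius $\sqrt d$, so the error is $O(n^{-1/2})$ in every dimension.

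Closeness in $\T$ is not necessary for closeness over convex sets. Our last theorem replaces it by a necessary condition, at the price of a slower rate. Write $C^\eps$ for the closed $\eps$-neighborhood of $C$. The convex L\'evy--Prokhorov distance $\pc(U,V)$ is the infimum of all $\eps>0$ such that
$$
\Pp(U\in C)\le\Pp(V\in C^\eps)+\eps,\qquad
\Pp(V\in C)\le\Pp(U\in C^\eps)+\eps
$$
for every closed convex set $C$. Clearly $\pc\le\dc$. Put $\Psi(\eps):=\sqrt{\eps\log(e/\eps)}$.

\begin{theorem}[A necessary and sufficient condition]
\label{thm.weak}
Let $U_1,U_2$ be independent random vectors in $\R^d$, and let $Z_1,Z_2$ be independent Gaussian vectors with $\operatorname{Cov}(Z_j)\succeq I_d$. There is a universal constant $c$ such that
$$
\dc(U_1+U_2,\ Z_1+Z_2)\le c\,\Psi\Bigl(\max_{j=1,2}\pc(U_j,Z_j)\Bigr).
$$
In particular, i.i.d.\ vectors with an arbitrary law satisfy
$$
\pc(S_n,Z)\le\dc(S_n,Z),\qquad \dc(S_{2n},Z)\le c\,\Psi\bigl(\pc(S_n,Z)\bigr).
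$$
\end{theorem}

One might hope for a simpler criterion in terms of cumulants. Appendix~\ref{app.lattice} rules out the natural one. It gives bounded summands with $d=o(n)$ for which each cumulant tensor of $S_n$ of order at least three tends to zero, while $\dc(S_n,Z)\to1$.

\subsection{Background and related work}

For independent centered summands with total covariance $I_d$, bounds over convex sets of order $d\sum_i\E|X_i|^3$ go back to Nagaev \cite{Nagaev} and G\"otze \cite{Gotze}. Bentkus \cite{Bentkus03,Bentkus05} lowered the factor $d$ to $d^{1/4}$ and asked whether it is needed at all; Rai\v c \cite{Raic19} gave explicit constants. Ling \cite{Ling} recently removed the factor. Zhilova \cite{Zhilova} proved the fourth-moment bound $\dc\le16.88(\sum_i\E|X_i|^4)^{1/2}$, improving on Fang and Koike \cite{FangKoike}. She deduced the third-moment bound from it by truncation and showed that these rates are optimal in the worst case. Both proofs work with the individual summands and their moments.

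Wasserstein bounds have developed separately, through the work of Zhai \cite{Zhai}, Rai\v c \cite{Raic18}, Bonis \cite{Bonis}, and Fang, Su, Wang and Wang \cite{FSWW}. They have been transferred to convex sets by Ball's bound on Gaussian surface area \cite{Ball}, which yields $\dc(U,Z)\le5d^{1/6}\W_2(U,Z)^{2/3}$ \cite{Zhai}. For a single vector, a power of $d$ cannot be avoided. Indeed, Nazarov's polytopes \cite{Nazarov} have an outer layer of width $d^{-1/4}$ that carries a fixed amount of Gaussian mass, and this mass can be moved onto the polytope. Theorem~\ref{thm.main} shows that independence alone removes the obstruction. Together with \cite{FSWW}, it gives Zhilova's bound, and hence Ling's, in a few lines and with larger constants; see Section~\ref{sec.proofs}.

Zolotarev asked for Berry--Esseen bounds in which the third moment is replaced by a weak distance to normality; see \cite{Zolotarev,Senatov,Mattner} for the history. On the line, Mattner \cite{Mattner} proved a bound of order $\zeta/\sqrt n$ for $n\ge2$. He deduced it from a convolution inequality that controls the Kolmogorov distance of a sum of two independent variables by Wasserstein distances. Theorems~\ref{thm.main} and~\ref{thm.close} are multivariate counterparts of his two results. As far as we know, they are new in every dimension $d\ge2$, even with constants depending on $d$. We do not know whether two terms suffice in Theorem~\ref{thm.main}, or whether the logarithm in Theorem~\ref{thm.close} can be dropped.

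To prove Theorem~\ref{thm.main}, we bound the probability that a coupling moves a point across the boundary of a convex set. Leaving the set is handled by a two-block convexity argument that appears in \cite{Zhilova}. Entering it is the difficult case, which \cite{Zhilova} treats by a smoothing adapted to Rademacher sums. We instead rescale the facets of a polytope until its defining convex function has both an anti-concentration bound and a bounded second moment. The variational choice of scales is in the spirit of semi-discrete transport \cite{AHA}.

\subsection{Organization of the paper}

Section~\ref{sec.gauges} constructs the rescaled defining functions. Section~\ref{sec.crossing} uses them to bound crossing probabilities, which is all that Theorem~\ref{thm.main} requires. Section~\ref{sec.wasserstein} proves the Wasserstein estimate behind Theorem~\ref{thm.close}, and Section~\ref{sec.martingale} builds the couplings behind Theorem~\ref{thm.weak}. Section~\ref{sec.proofs} completes the three proofs. Appendix~\ref{app.lattice} contains the example on cumulants.

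\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm of a tensor, and $\|\cdot\|_{L^p}$ for the norm of a random variable. The measure $\gamma_t$ is $N(0,tI_d)$. The letter $c$ stands for a positive universal constant whose value may vary.

Polytopes are assumed to have nonempty interior. The supremum defining $\dc$ may be restricted to polytopes. Indeed, by inner regularity and passage to convex hulls it may be restricted to compact convex sets, and each of these is a decreasing intersection of polytopes.

\section{Balanced gauges of polytopes}
\label{sec.gauges}

In this section, $\nu$ is a nondegenerate Gaussian measure on $\R^d$ and $K$ is a polytope. Write $K=\{\ell_1\le0,\ldots,\ell_m\le0\}$, with one affine function $\ell_j$ for each facet. A \emph{gauge} of $K$ is a function
$$
f:=\max_{j\le m}\lambda_j\ell_j,\qquad \lambda_1,\ldots,\lambda_m>0.
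$$
It is convex, and $K=\{f\le0\}$. Its \emph{cells} $\Omega_j:=\{f=\lambda_j\ell_j\}$ are convex, cover $\R^d$, and overlap in null sets. We choose the weights so that $f$ has the same scale on every cell.

\begin{lemma}[Balanced Cells]
\label{lem.cells}
Let $D$ be either $K^c$ or $\R^d$. There is a gauge $f$ of $K$ such that
$$
\int_{\Omega_j\cap D}|f|\,d\nu=\nu(\Omega_j\cap D)\qquad(j=1,\ldots,m).
$$
\end{lemma}

\begin{proof}
For $s\in\R^m$, put
$$
f_s:=\max_j e^{s_j}\ell_j,\qquad
J(s):=\int_D\bigl(\log|f_s|-|f_s|\bigr)\,d\nu.
$$
Off the hyperplanes $\{\ell_j=0\}$, we have $|\log|f_0||\le\sum_j|\log|\ell_j||$ and
\begin{equation}
\label{eq.log_lipschitz}
\bigl|\log|f_s|-\log|f_{s'}|\bigr|\le\max_j|s_j-s_j'|.
\end{equation}
Hence $J$ is finite and continuous.

The integrand is negative, and it tends to $-\infty$ when $|f_s|$ tends to $0$ or $\infty$. Since $\ell_j$ defines a facet, the open set
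$$
O_j:=\{\ell_j>0\}\cap\bigcap_{i\ne j}\{\ell_i<0\}\subseteq D
$$
is nonempty, and $f_s=e^{s_j}\ell_j$ on it. Thus $J(s)\to-\infty$ as $|s_j|\to\infty$, uniformly in the other coordinates. It follows that $J$ attains its maximum. Let $f$ be the gauge at a maximizer.

At almost every point, a single index attains the maximum defining $f$, and $f\ne0$. There the derivative of the integrand with respect to $s_j$ is $(1-|f|)\one_{\Omega_j}$. By \eqref{eq.log_lipschitz}, difference quotients with increment at most one are bounded by $1+e|f|$. Dominated convergence gives
$$
0=\frac{\partial J}{\partial s_j}=\int_{\Omega_j\cap D}(1-|f|)\,d\nu.
\qedhere
$$
\end{proof}

\begin{lemma}[Gauge Estimates]
\label{lem.gauge}
\leavevmode
\begin{enumerate}
\item[(a)] There is a gauge $f$ of $K$ with $\int f_+^2\,d\nu\le2$ and $\nu(0<f\le t)\le t$ for all $t>0$.
\item[(b)] There is a gauge $f$ of $K$ with $\nu(|f|\le t)\le ct$ and $\nu(|f|>t)\le ce^{-t/c}$ for all $t>0$.
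\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.cells} with $D=K^c$ for (a) and $D=\R^d$ for (b). In both cases $\Omega_j\cap D$ is convex, because $\Omega_j\cap K^c=\Omega_j\cap\{\ell_j>0\}$. Condition $\nu$ on this set. The resulting measure is log-concave, and $f$ is affine on its support. By Pr\'ekopa's theorem \cite{Prekopa}, $f$ then has the law of a real variable $\xi$ with a log-concave density, and $\E|\xi|=1$. It suffices to prove the estimates for $\xi$ and average over the cells.

In case (a), $\xi>0$. The function $\Lambda(t):=-\log\Pp(\xi>t)$ is convex with $\Lambda(0)=0$, and $\Lambda(\xi)$ is standard exponential. Jensen's inequality gives $\Lambda(1)\le1$. Therefore $\Pp(\xi\le t)\le\Lambda(t)\le t$ for $t\le1$, and the bound is trivial for $t>1$. By convexity of $\Lambda$, the function $\Pp(\xi>t)-e^{-t}$ is first nonnegative and then nonpositive, and its integral over $(0,\infty)$ is zero. Its integral against $2t$ is thus nonpositive, which means that $\E\xi^2\le2$.

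In case (b), we use two standard bounds for a log-concave variable with $\E|\xi|=1$. The bound $\Pp(|\xi|\le t)\le ct$ is the degree-one case of \cite[Theorem~8]{CarberyWright}, and $\Pp(|\xi|>t)\le ce^{-t/c}$ is Borell's lemma \cite{Borell}.
\end{proof}

\section{Crossing the boundary of a convex set}
\label{sec.crossing}

We now bound the probability that small displacements carry a Gaussian vector across the boundary of a polytope $K$. Each displacement may depend arbitrarily on one independent part of the Gaussian vector. We start with a deterministic displacement.

\begin{lemma}[Gaussian Shifts]
Let $G$ be Gaussian with covariance $\Sigma\succeq I_d$, and let $v\in\R^d$. Then
\begin{equation}
\label{eq.one_shift}
\max\bigl\{\Pp(G\in K,\,G+v\notin K),\ \Pp(G\notin K,\,G+v\in K)\bigr\}\le0.4|v|.
\end{equation}
If $|v|\le1$ and $g\ge0$ is measurable with $g(G)\in L^2$, then
\begin{align}
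\E g(G+v)&\le2\|g(G)\|_{L^2},\label{eq.shift_mean}\\
\E\bigl[g(G+v)+g(G-v)-2g(G)\bigr]&\le1.5|v|^2\|g(G)\|_{L^2}.\label{eq.second_difference}
\end{align}
\end{lemma}

\begin{proof}
On each line parallel to $v$, either crossing set in \eqref{eq.one_shift} lies in an interval of length $|v|$. The conditional law of $G$ on such a line is normal with variance at least one, so its density is at most $(2\pi)^{-1/2}<0.4$.

Put $a:=v^\top\Sigma^{-1}v\le|v|^2$. The likelihood ratio of $G\pm v$ with respect to $G$ is $L_\pm=e^{\pm\eta-a/2}$, where $\eta\sim N(0,a)$. For $a\le1$,
$$
\E L_+^2=e^a\le4,\qquad
\E(L_++L_--2)^2=4(\cosh a-1)\le(1.5a)^2.
$$
The last two assertions follow by Cauchy--Schwarz.
\end{proof}

\begin{proposition}[Two Bounded Displacements]
\label{prop.two}
Let $(Z_1,R_1)$ and $(Z_2,R_2)$ be independent pairs. Suppose that each $Z_j$ is Gaussian with covariance at least $I_d$, and that $|R_j|\le r\le1/2$. Then $G:=Z_1+Z_2$ satisfies
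$$
\Pp\bigl(\one_K(G+R_1+R_2)\ne\one_K(G)\bigr)\le17r.
$$
\end{proposition}

\begin{proof}
Assume $r>0$, and put $Y:=G+R_1+R_2$. Conditionally on $(Z_j,R_j)$, the displacement $R_j$ is fixed and $G$ is Gaussian with covariance at least $I_d$.

The point $Y$ is the midpoint of $G+2R_1$ and $G+2R_2$. If $Y\notin K$, one of these two points lies outside $K$. Hence \eqref{eq.one_shift} gives
$$
\Pp(G\in K,\,Y\notin K)\le2\cdot0.4\cdot2r=1.6r.
$$

For the opposite crossing, let $f$ be the gauge of Lemma~\ref{lem.gauge}(a) for the law of $G$. Suppose that $f(Y)\le0<f(G)$. Since
$$
G=\frac12Y+\frac14(G-2R_1)+\frac14(G-2R_2),
$$
convexity forces $f(G-2R_j)\ge2f(G)$ for at least one $j$. Thus, for every $\tau>0$,
\begin{equation}
\label{eq.entry_split}
\Pp(G\notin K,\,Y\in K)\le\tau+\Pp(A_1)+\Pp(A_2),
\qquad
A_j:=\{f(G)>\tau,\ f(G-2R_j)\ge2f(G)\}.
\end{equation}

We detect $A_j$ by the second difference of a convex function. Define
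$$
\psi(t):=\int_\tau^\infty\frac{(t-u)_+}{u^2}\,du,\qquad g:=\psi\circ f.
$$
The function $\psi$ is convex and nondecreasing, and $0\le\psi(t)\le t_+/\tau$. So $g$ is convex, and $\|g(G)\|_{L^2}\le\sqrt2/\tau$. Put
$$
Q_j:=g(G+2R_j)+g(G-2R_j)-2g(G)\ge0.
$$
On $A_j$, write $a:=f(G)$ and $b_\pm:=f(G\pm2R_j)$. Then $a>\tau$, $b_-\ge2a$, and $b_++b_-\ge2a$. Apply the tangent inequality for $\psi$ at $b_+$ and Taylor's formula at $b_-$, both based at $a$. This gives
$$
\begin{aligned}
Q_j&\ge\psi'(a)(b_++b_--2a)+\int_a^{b_-}\frac{b_--u}{u^2}\,du\\
&\ge\int_a^{2a}\frac{2a-u}{u^2}\,du=1-\log2.
\end{aligned}
$$
On the other hand, \eqref{eq.second_difference} and Jensen's inequality give
$$
\E Q_j\le1.5(2r)^2\,\E\Bigl[\E\bigl[g(G)^2\mid Z_j,R_j\bigr]^{1/2}\Bigr]
\le\frac{6\sqrt2\,r^2}{\tau}.
$$
Therefore $\Pp(A_j)\le28r^2/\tau$. With $\tau:=7.5r$, the bound in \eqref{eq.entry_split} is at most $15r$. Adding the two crossings proves the claim.
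\end{proof}

A third independent pair removes the boundedness assumption. We condition on the largest displacement, which then serves as a bound for the other two.

\begin{proposition}[Three Displacements]
\label{prop.three}
Let $(Z_j,R_j)$, $j=1,2,3$, be independent pairs. Suppose that each $Z_j$ is Gaussian with covariance at least $I_d$, and that $|R_j|\le1/2$. Then $G:=Z_1+Z_2+Z_3$ satisfies
$$
\Pp\bigl(\one_K(G+R_1+R_2+R_3)\ne\one_K(G)\bigr)\le18\sum_{j=1}^3\E|R_j|.
$$
\end{proposition}

\begin{proof}
By symmetry, it suffices to bound by $18\,\E|R_1|$ the part of the event on which $|R_1|\ge\max\{|R_2|,|R_3|\}$. There $R_j$ equals $R_j':=R_j\one_{\{|R_j|\le|R_1|\}}$ for $j=2,3$. So this part is contained in
$$
\bigl\{\one_K(G+R_1)\ne\one_K(G)\bigr\}\cup
\bigl\{\one_K(G+R_1+R_2'+R_3')\ne\one_K(G+R_1)\bigr\}.
$$
Condition on $(Z_1,R_1)$. The first event has probability at most $0.8|R_1|$ by \eqref{eq.one_shift}. The pairs $(Z_2,R_2')$ and $(Z_3,R_3')$ are now independent, and the laws of $Z_2$ and $Z_3$ are unchanged. Proposition~\ref{prop.two}, with the polytope $K-Z_1-R_1$ and $r=|R_1|$, bounds the probability of the second event by $17|R_1|$. Take expectations.
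\end{proof}

\section{Wasserstein bounds for summands close to normal}
\label{sec.wasserstein}

This section works in the setting of Theorem~\ref{thm.close}. Let $\mu$ be the law of $X_1$, put $\delta:=\mu-\gamma_1$, and abbreviate $\zeta_3:=\zeta_3(X_1,Z)$. We may assume that $\delta\ne0$. For a signed measure $\sigma$ of total mass zero, let $\|\sigma\|_{\Lip}$ and $\|\sigma\|_{\TV}$ be the suprema of $\int h\,d\sigma$ over $1$-Lipschitz $h$ and over $|h|\le1$, respectively. By Kantorovich duality, $\|\delta\|_{\Lip}=\W_1(X_1,Z)$. Convolution with a probability measure does not increase $\|\cdot\|_{\Lip}$, and $\|\sigma*\sigma'\|_{\Lip}\le\|\sigma\|_{\TV}\|\sigma'\|_{\Lip}$.

Let $u(x):=\E h(x+\sqrt tZ)$. The tensor $t^{k/2}D^ku(x)$ consists of the Hermite coefficients of order $k$ of $h(x+\sqrt t\,\cdot)$. Bessel's inequality, applied to $h$ or to its partial derivatives, gives
\begin{equation}
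\label{eq.derivatives}
\begin{aligned}
\|D^ku\|_{\HS}&\le\sqrt{k!}\,t^{-k/2}&&\text{if }|h|\le1,\\
\|D^{k+1}u\|_{\HS}&\le\sqrt{k!}\,t^{-k/2}&&\text{if $h$ is $1$-Lipschitz}.
\end{aligned}
\end{equation}
In particular, with $A:=3\zeta_3$,
\begin{equation}
\label{eq.smoothed}
\|\delta*\gamma_t\|_{\TV}\le At^{-3/2},\qquad
\|\delta*\gamma_t\|_{\Lip}\le At^{-1}.
\end{equation}

The first lemma is the classical telescoping induction, as in \cite{Zolotarev}.

\begin{lemma}[Recursion]
\label{lem.recursion}
Put $m:=\lceil16A^2\rceil$. For all $s\ge0$ and $n\ge1$,
$$
\|\mu^{*n}-\gamma_n\|_{\Lip}\le2\sqrt{sd}+2A+2\sum_{j=0}^m\|\delta*\gamma_{s+j}\|_{\Lip}.
$$
\end{lemma}

\begin{proof}
Let $B$ be the sum on the right, and put $a_n:=\|(\mu^{*n}-\gamma_n)*\gamma_s\|_{\Lip}$, so that $a_0=0$. We have
$$
(\mu^{*n}-\gamma_n)*\gamma_s=\sum_{j=0}^{n-1}\delta*\gamma_{s+j}*\mu^{*(n-1-j)}.
$$
The terms with $j\le m$ contribute at most $B$. For $j>m$ and $k:=n-1-j$, the $j$th term equals
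$$
\delta*\gamma_{s+n-1}+(\delta*\gamma_j)*\bigl((\mu^{*k}-\gamma_k)*\gamma_s\bigr).
$$
By \eqref{eq.smoothed}, its norm is at most $A/(n-1)+Aj^{-3/2}a_k$. Since $\sum_{j>m}Aj^{-3/2}\le1/2$,
$$
a_n\le B+A+\frac12\max_{k<n}a_k.
$$
Induction gives $a_n\le2(A+B)$. Removing $\gamma_s$ costs at most $2\sqrt{sd}$.
\end{proof}

Inserting \eqref{eq.smoothed} into this lemma loses a logarithm. The next lemma avoids the loss when $w$ is used.

\begin{lemma}[Coupling Estimates]
\label{lem.coupling}
Let $(X_1,Z)$ be an optimal coupling for $\W_3$, and put $R:=X_1-Z$. Then $\zeta_3\le c(w+w^3)$. If $w\ge1$ and $t\ge1$, then
\begin{equation}
\label{eq.refined}
\|\delta*\gamma_t\|_{\Lip}\le c\left[\frac{w^2}{t}+\frac{w^{3/2}}{t^{3/4}}
+\E\min\Bigl\{\frac{|R|^2}{t^{1/2}},\frac{|R|^4}{t^{3/2}}\Bigr\}\right].
\end{equation}
\end{lemma}

\begin{proof}
If $F$ is a tensor-valued $C^1$ map with $\|DF\|_{\HS}\le L$, then
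\begin{equation}
\label{eq.concentration}
\bigl\|\,\|F(Z)-\E F(Z)\|_{\HS}\bigr\|_{L^4}\le cL.
\end{equation}
Indeed, the Gaussian Poincar\'e inequality bounds the $L^2$ norm by $L$, and Gaussian concentration applies to the $L$-Lipschitz function $\|F-\E F(Z)\|_{\HS}$.

Let $u\in C^3$ satisfy $\|D^3u\|_{\HS}\le L$, and define
$$
\rho:=u(Z+R)-u(Z)-Du(Z)[R]-\tfrac12D^2u(Z)[R,R].
$$
Subtracting a quadratic polynomial from $u$ changes neither $\rho$ nor $\int u\,d\delta$. After doing so, we have $\E Du(Z)=0$ and $\E D^2u(Z)=0$. Then $D^2u(Z)$ has $L^4$ norm at most $cL$ by \eqref{eq.concentration}, and $Du(Z)$ has $L^2$ norm at most $cL$ by the Poincar\'e inequality. H\"older's inequality yields
\begin{equation}
\label{eq.taylor}
\Bigl|\int u\,d\delta\Bigr|\le cL(w+w^2)+|\E\rho|.
\end{equation}
Since $|\rho|\le L|R|^3/6$, the first assertion follows.

Now take $u(x)=\E h(x+\sqrt tZ)$ with $h$ $1$-Lipschitz, so that \eqref{eq.taylor} holds with $L=\sqrt2/t$. Let $H:=\{|R|\le\sqrt t\}$. On $H^c$, the Hessian bound in \eqref{eq.derivatives} gives $|\rho|\le|R|^2t^{-1/2}$. On $H$, put $T:=\E D^3u(Z)$ and $\theta:=t^{3/2}\|D^3u(Z)-T\|_{\HS}$. The bound on $D^4u$ gives
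$$
\bigl|\rho-\tfrac16T[R,R,R]\bigr|\le ct^{-3/2}\bigl(\theta|R|^3+|R|^4\bigr)
\le ct^{-3/2}\bigl(\theta^4+|R|^4\bigr),
$$
and $\E\theta^4\le c$ by \eqref{eq.concentration}. Finally, $X_1$ and $Z$ both have covariance $I_d$, so $\E RR^\top\preceq4I_d$. Hence $\E\|T[R,\cdot,\cdot]\|_{\HS}^2\le4\|T\|_{\HS}^2\le8t^{-2}$. By Cauchy--Schwarz,
$$
\bigl|\E\bigl[T[R,R,R]\one_H\bigr]\bigr|
\le\frac ct\bigl(\E[|R|^4\one_H]\bigr)^{1/2}
\le\frac ct\bigl(\sqrt t\,w^3\bigr)^{1/2}.
$$
These estimates, together with $t^{-3/2}\le w^2/t$, prove \eqref{eq.refined}.
\end{proof}

\begin{proposition}[Wasserstein Bound]
\label{prop.wasserstein}
For every $n\ge1$,
$$
\|\mu^{*n}-\gamma_n\|_{\Lip}\le c\min\bigl\{w+w^3,\ \zeta\log(e+\min\{\zeta,d\})\bigr\}.
$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem.recursion}, in which $m\le1+144\zeta_3^2$. For $s=0$, \eqref{eq.smoothed} bounds the sum by
$$
\W_1(X_1,Z)+A(1+\log m)\le c\zeta\log(e+\zeta).
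$$
If $\zeta>d$, take $s:=\zeta^2/d\ge1$ instead. Then $\sqrt{sd}=\zeta$, and the sum is at most $A(1+\log(1+m/s))\le c\zeta\log(e+d)$. This proves the bound in terms of $\zeta$.

If $w\le1$, then $\zeta\le cw$, and the bound in terms of $w$ follows. If $w>1$, then $m\le cw^6$. Take $s=0$ and use \eqref{eq.refined}. For every $x\ge0$,
$$
\sum_{j\ge1}\min\{x^2j^{-1/2},\,x^4j^{-3/2}\}\le cx^3.
$$
The sum in Lemma~\ref{lem.recursion} is therefore at most
$$
w+c\bigl[w^2(1+\log m)+w^{3/2}m^{1/4}+\E|R|^3\bigr]\le cw^3.
\qedhere
$$
\end{proof}

The special case $\W_1(S_n,Z)\le c\,\E|X_1|^3/\sqrt n$ is proved in \cite{Raic18} with an extra logarithm. According to \cite{FSWW}, Rai\v c has since removed that logarithm in unpublished work.

\section{Partial martingale transport}
\label{sec.martingale}

Closeness in $\pc$ does not provide a coupling with small displacements. In this section, we show that it provides one up to martingale steps, which convex test functions can tolerate. The first lemma is a partial version of Strassen's theorem; related dualities appear in \cite{BJ,GRST}.

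\begin{lemma}[Partial Transport]
\label{lem.partial}
Let $\alpha,\beta$ be compactly supported finite measures on $\R^d$, let $\eps>0$, and put
$$
\kappa:=\inf_{C\text{ closed convex}}\bigl[\alpha(C^\eps)+\beta(C^c)\bigr].
$$
There is a measure $\Pi$ of mass at least $\kappa$ on triples $(x,v,y)$ with $|v|\le\eps$ that has the following properties. Its $x$-marginal is at most $\alpha$, its $y$-marginal is at most $\beta$, and the conditional mean of $y$ given $(x,v)$ is $x+v$.
\end{lemma}

\begin{proof}
Let $a$ range over the measures on $\R^d\times\{|v|\le\eps\}$ whose first marginal is at most $\alpha$, and let $b$ range over the measures with $0\le b\le\beta$. These pairs form a weakly compact convex set. For convex $g:\R^d\to\R$, define
$$
\Phi(a,b,g):=\int\b(1-g(x+v)\b)\,da+\int g\,db.
$$
This is affine and continuous in $(a,b)$, and affine in $g$.

Fix $g$, and put $g_\eps(x):=\min_{|v|\le\eps}g(x+v)$. Let $b$ be the restriction of $\beta$ to $\{g>0\}$. Let $a$ be the restriction of $\alpha$ to $\{g_\eps<1\}$, paired with a Borel choice of minimizer $v(x)$. Since $\{g_\eps\le t\}=\{g\le t\}^\eps$, this choice gives
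$$
\Phi(a,b,g)=\int(1-g_\eps)_+\,d\alpha+\int g_+\,d\beta
\ge\int_0^1\bigl[\alpha(g_\eps\le t)+\beta(g>t)\bigr]dt\ge\kappa.
$$
By the minimax theorem \cite{Fan}, a single pair $(a,b)$ satisfies $\Phi(a,b,g)\ge\kappa$ for all $g$. Taking $g=0$ shows that $a$ has mass at least $\kappa$. Replacing $g$ by $\lambda g$ and letting $\lambda\to\infty$ shows that $\int g(x+v)\,da\le\int g\,db$ for every convex $g$. Strassen's theorem \cite{Strassen} then gives a martingale kernel that carries the image of $a$ under $x+v$ to $b$. Combining $a$ with this kernel defines $\Pi$.
\end{proof}

\begin{lemma}[Convex Sandwich]
\label{lem.sandwich}
Suppose that $\pc(U,V)<\eps$. There is a measure $\mu'$ of mass at least $1-3\eps$, dominated by the law of $U$, with the following property. One can realize $V$ together with vectors $R,R'$ of norm at most $\eps$ and an event $E$ of probability at least $1-5\eps$ so that, for every convex $g:\R^d\to[0,\infty)$,
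\begin{equation}
\label{eq.sandwich}
\E\bigl[g(V+R')\one_E\bigr]\le\int g\,d\mu'\le\E g(V+R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ and $\nu$ be the laws of $U$ and $V$. Let $\mu_0$ and $\nu_0$ be their restrictions to a ball that carries mass at least $1-\eps$ under both. For closed convex $C$,
$$
\mu_0(C^\eps)+\nu_0(C^c)\ge\mu(C^\eps)+1-\nu(C)-2\eps\ge1-3\eps.
$$
Apply Lemma~\ref{lem.partial} to $(\mu_0,\nu_0)$, and let $\mu'$ be the $x$-marginal of $\Pi$. Jensen's inequality gives $\int g\,d\mu'\le\int g(y-v)\,d\Pi$. Let $(V,R)$ have the law of $(y,-v)$ under $\Pi$, completed by setting $R=0$ on the unused part of $\nu$. This proves the upper bound.

Similarly,
$$
\nu_0(C^\eps)+\mu'(C^c)\ge\nu(C^\eps)+1-\mu(C)-4\eps\ge1-5\eps.
$$
Apply Lemma~\ref{lem.partial} to $(\nu_0,\mu')$, obtaining a measure $\Pi'$. Then $\int g(x+v)\,d\Pi'\le\int g\,d\mu'$. Let $(V,R')$ follow the $(x,v)$-marginal of $\Pi'$ on an event $E$, and set $R'=0$ off $E$. This proves the lower bound. The two constructions can be glued along $V$.
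\end{proof}

\section{Proofs of the main theorems}
\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take independent pairs $(U_j,Z_j)$, each optimal for $\T$, and set
$$
R_j:=(U_j-Z_j)\one_{\{|U_j-Z_j|\le1/2\}}.
$$
Then $\E|R_j|\le\T(U_j,Z_j)$ and $\Pp(U_j\ne Z_j+R_j)\le2\T(U_j,Z_j)$. For every polytope $K$, Proposition~\ref{prop.three} gives
$$
\Bigl|\Pp\Bigl(\sum_jU_j\in K\Bigr)-\Pp\Bigl(\sum_jZ_j\in K\Bigr)\Bigr|
\le(18+2)\sum_j\T(U_j,Z_j).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.close}]
Put $k:=\lfloor n/3\rfloor\ge n/5$. Split the summands into three blocks of sizes $n_j\ge k$, and let $U_j$ be the $j$th block sum divided by $\sqrt k$. Take $Z_j\sim N(0,(n_j/k)I_d)$. Then
$$
\T(U_j,Z_j)\le k^{-1/2}\|\mu^{*n_j}-\gamma_{n_j}\|_{\Lip}.
$$
Since $\dc$ is invariant under scaling, Theorem~\ref{thm.main} and Proposition~\ref{prop.wasserstein} give the result.
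\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.weak}]
It suffices to prove the bound $c\Psi(\eps)$ whenever $\max_j\pc(U_j,Z_j)<\eps\le1/2$. Apply Lemma~\ref{lem.sandwich} to each pair $(U_j,Z_j)$, and take the two constructions independent. Put $G:=Z_1+Z_2$, $\mu':=\mu_1'*\mu_2'$ and $E:=E_1\cap E_2$. The measure $\mu'$ is dominated by the law of $U_1+U_2$ and has mass at least $1-6\eps$. Also $\Pp(E^c)\le10\eps$. Translates of convex functions are convex, so we may apply \eqref{eq.sandwich} to one factor at a time. For convex $g\ge0$, this gives
\begin{equation}
\label{eq.sum_sandwich}
\E\bigl[g(G+R_1'+R_2')\one_E\bigr]\le\int g\,d\mu'\le\E g(G+R_1+R_2).
\end{equation}
Convexity and nonnegativity of $g$ also give
$$
\begin{aligned}
g(G+R_1+R_2)&\le g(G)+\eps\sum_jg(G+R_j/\eps),\\
g(G+R_1'+R_2')&\ge g(G)-\eps\sum_jg(G-R_j'/\eps).
\end{aligned}
$$
Each term in the two sums has expectation at most $2\|g(G)\|_{L^2}$. This follows from \eqref{eq.shift_mean} after conditioning on the $j$th construction.

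Fix a polytope $K$, and let $f$ be its gauge from Lemma~\ref{lem.gauge}(b) for the law of $G$. For $|t|\le1$, put $g_t:=(f-t)_+$. The exponential tail of $f(G)$ gives $\|g_t(G)\|_{L^2}\le c$ and $\E[g_t(G)\one_{E^c}]\le c\Psi(\eps)^2$. Hence \eqref{eq.sum_sandwich} yields
$$
\Bigl|\int g_t\,d\mu'-\E g_t(G)\Bigr|\le c\Psi(\eps)^2.
$$
For $0<\tau\le1$,
$$
\one_{\{f>\tau\}}\le\frac{g_0-g_\tau}{\tau}\le\one_{K^c}
\le\frac{g_{-\tau}-g_0}{\tau}\le\one_{\{f>-\tau\}}.
$$
Since $\Pp(|f(G)|\le\tau)\le c\tau$, we obtain
$$
\bigl|\Pp(U_1+U_2\notin K)-\Pp(G\notin K)\bigr|\le6\eps+c\tau+\frac{c\Psi(\eps)^2}{\tau}.
$$
Choose $\tau:=\Psi(\eps)\le1$. For the last assertion of the theorem, take $U_1$ and $U_2$ to be independent copies of $S_n$.
\end{proof}

We finish by recovering the known moment bounds for summands that are not identically distributed. Let $X_1,\ldots,X_n$ be independent and centered, with total covariance $I_d$, and put $\beta_4:=(\sum_i\E|X_i|^4)^{1/2}$. We may assume that $\beta_4\le1/10$. As in \cite{Ling}, assign the indices independently and uniformly to three blocks, with covariances $B_1,B_2,B_3$. Then $\E\sum_j\|B_j-I_d/3\|_{\HS}^2\le\frac23\beta_4^2$, so some partition has $B_j\succeq I_d/4$ for every $j$. Let $U_j$ be the $j$th block sum, and let $D_i$ be the difference of two independent copies of $X_i$. By \cite{FSWW},
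$$
\W_2\bigl(U_j,N(0,B_j)\bigr)^2\le2\sum_{i\text{ in block }j}\E\bigl[|D_i|^2\,D_i^\top B_j^{-1}D_i\bigr]\le128\beta_4^2.
$$
Theorem~\ref{thm.main}, applied to the vectors $2U_j$, gives $\dc(\sum_iX_i,Z)\le c\beta_4$. The truncation argument of \cite{Zhilova} turns this into the third-moment bound of \cite{Ling}.

\appendix
\section{Cumulants do not suffice}
\label{app.lattice}

This appendix shows that vanishing cumulants cannot replace the hypothesis of Theorem~\ref{thm.weak}. The obstruction is a lattice, as in Zhai's lower bound for $\W_2$ \cite{Zhai}. We choose one that is coarser than the fourth moments of its short vectors suggest.

\begin{proposition}[Lattice Example]
There are sequences $d,n\to\infty$ with $d=o(n)$, and symmetric i.i.d.\ vectors in $\R^d$ with covariance $I_d$ and norm $\sqrt d$, with the following properties. For each fixed $r\ge3$, the $r$th cumulant tensor of $S_n$ tends to zero in Hilbert--Schmidt norm. Nevertheless, $\dc(S_n,Z)\to1$.
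\end{proposition}

\begin{proof}
Identify $\R^8$ with the hyperplane $\{\sum_ix_i=0\}$ of $\R^9$. Let $\xi$ be uniform on the $72$ roots $e_i-e_j$. They generate the lattice $A_8$, which has a basis of roots with Gram determinant $9$. We have $\E\xi\xi^\top=I_8/4$. A root has inner product $\pm2$ with two roots, $\pm1$ with $28$ roots, and $0$ with the rest. Hence $\E\langle\xi,\xi'\rangle^4=5/6$, where a prime denotes an independent copy.

For $k\to\infty$ and independent copies $\xi_1,\ldots,\xi_k$ of $\xi$, put
$$
d:=8^k,\qquad n:=\lceil216^{k/2}\rceil,\qquad X:=2^k\xi_1\otimes\cdots\otimes\xi_k.
$$
Then $X$ is symmetric, $\operatorname{Cov}(X)=I_d$, $|X|^2=d=o(n)$, and
$$
\E\langle X,X'\rangle^4=(640/3)^k=o(n^2).
$$
Let $b_r:=n^{-r/2}\|\E X^{\otimes r}\|_{\HS}$, so that $b_r^2=n^{-r}\E\langle X,X'\rangle^r$. Then $b_r=0$ for odd $r$, and $b_2=\sqrt d/n=o(n^{-1/2})$. For even $r\ge4$, we have $b_r\le(d/n)^{r/2-2}b_4=o(n^{-1})$. By the moment--cumulant formula, the norm of the $r$th cumulant of $S_n$ is bounded by a fixed linear combination of terms $nb_{r_1}\cdots b_{r_p}$ with $r_1+\cdots+r_p=r$. For $r\ge3$, each term tends to zero.

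The vector $S_n$ takes values in the lattice $\Lambda:=2^kn^{-1/2}A_8^{\otimes k}$. This lattice has a basis of vectors of length $\sqrt{d/n}\le1$. Its covolume is $h^d$, where $h^2=4^k9^{k/8}/n\le1$. Since $128\sqrt3>216$,
$$
t:=(h^4d)^{1/4}=\bigl((128\sqrt3)^k/n^2\bigr)^{1/4}\longrightarrow\infty,
\qquad t\le d^{1/4}.
$$
Let $C$ be the convex hull of the set $\Lambda_0:=\{y\in\Lambda:|y|^2\le d+t\sqrt d\}$. Both $|S_n|^2$ and $|Z|^2$ have mean $d$ and variance at most $2d$. In particular, $\Pp(S_n\in C)\ge1-2/t^2$.

Suppose that $z\in C$ and $|z|^2\ge d-t\sqrt d$. Write $z=\sum_ia_iy_i$ as a convex combination of points of $\Lambda_0$. Then
$$
\sum_ia_i|y_i-z|^2=\sum_ia_i|y_i|^2-|z|^2\le2t\sqrt d,
$$
so $z$ lies within distance $(2t\sqrt d)^{1/2}$ of $\Lambda_0$. The centered Gram--Schmidt box of the basis is a fundamental domain of $\Lambda$ inside the ball of radius $\sqrt d/2$. Comparing volumes shows that $\Lambda_0$ has at most $(c/h)^d$ points. A ball of radius $\varrho$ has Gaussian measure at most $(c\varrho/\sqrt d)^d$. Therefore
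$$
\Pp(Z\in C)\le\frac2{t^2}+\Bigl(\frac{ct}{h^2\sqrt d}\Bigr)^{d/2}
=\frac2{t^2}+\Bigl(\frac ct\Bigr)^{d/2}\longrightarrow0.
\qedhere
$$
\end{proof}

\end{document}
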